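\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\minit}{m_{\mathrm{in}}}
\newcommand{\mout}{m_{\mathrm{out}}}
\newcommand{\leff}{\lambda_{\mathrm{eff}}}
\newcommand{\bth}{\bar\theta}
\newcommand{\tm}{\tilde m}
\newcommand{\ntr}{\overline{\mathrm{tr}}\,}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\begin{frontmatter}

\title{Exact Retrieval Dynamics of a Minimal Masked Diffusion Model with Learned Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A masked diffusion language model that completes a training sequence from some of its tokens is acting as an associative memory. This retrieval can be computed in the linear score model of Elgorni and Lucibello, one dense layer trained on $\alpha L$ random binary sequences of length $L$. For its learned weights, however, only one-step decoding has been solved exactly. Step-by-step decoding has been described by an approximate closure.

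We derive the exact high-dimensional retrieval dynamics for every unmasking schedule, load, regularization and sampling temperature. A diagrammatic cavity calculation shows that the learned matrix acts like a ridge regression on noisy labels, plus a rank-one term carrying the retrieved pattern. This gives a finite recursion for any number of parallel steps. For step-by-step decoding it gives an exact Markovian closure: a hierarchy of ODEs, with coefficients generated by a cubic equation, whose truncations converge factorially fast.

The closure contains the reaction term that was previously neglected. At large load it shows that generated tokens weaken the mean retrieval field, whereas the approximate closure predicts that they strengthen it. The derivation has the level of rigor of the cavity method and is checked against known limits and exact sum rules.
\end{abstract}

\end{frontmatter}

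\section{Introduction}

Masked diffusion language models generate a sequence by filling in hidden tokens, one or several at a time \citep{austin,sahoo,shi}. Given part of a training example, they can return the rest of it. This links diffusion language models to associative memories \citep{hopfield,pham} and raises a quantitative question: how much of a stored sequence is recovered from a given cue?

\citet{EL} posed this question for the linear score model (LSM), a single-layer denoiser trained on random binary patterns. They obtained the distribution of the pattern stabilities with the replica method, and from it the exact performance of one-step decoding. They also solved step-by-step decoding for Hebbian couplings. For the learned couplings they proposed a surrogate closure, which treats the embedding strengths of the patterns as independent. It follows their simulations closely, but it omits a reaction term of order one. They left open both the exact dynamics and the decoding of several tokens per step.

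The obstacle is an old one. The theory of \citet{gardner} describes one row of a trained network, which is enough for the first step of retrieval \citep{kepler}. Later steps depend on correlations between rows, starting with the symmetry of the matrix \citep{krauth}. These correlations are strong because the rows share their data: the labels of one row are features of all the others. For the square loss, the whole matrix is given by a resolvent of the sample covariance \citep{wortsman}. The cross-entropy loss has no such formula.

We show that, for the purposes of retrieval, a resolvent formula survives once the labels are corrupted by Gaussian noise. Splitting a nonlinearity into a linear part and noise is familiar from random features \citep{pennington,dabo}, and has recently been used for Bayesian recurrent networks \citep{diaz}. Here the split is made inside the stationarity equations of $L$ training problems at once. We justify it with the tree expansion of message passing \citep{bayati,jones}, written in terms of graph matrices \citep{ahn}. The resulting dynamics extends the known mean-field equations for rotationally invariant couplings \citep{opper,fan}.

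Our results are exact in the usual sense of mean-field theory. They rest on two assumptions that we do not prove. The first, shared with \citet{EL}, is that each row obeys its replica symmetric equations. The second is that the limit $L\to\infty$ can be taken term by term when training and decoding are expanded in polynomials of the data. Within this expansion all orders are retained. The Lemma of \ref{ap:equiv} and the Proposition of \ref{ap:conv} are proved. We report no simulations.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:lsm} recalls the LSM and its replica solution.
\item Section~\ref{sec:equiv} gives a Gaussian equivalent of the full learned matrix.
\item Section~\ref{sec:dyn} solves retrieval with any number of steps and derives the exact step-by-step closure. It then identifies the error of the surrogate closure and computes it at large load.
\end{itemize}

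\section{The Linear Score Model}\label{sec:lsm}

\subsection{Training}

The data are $M=\alpha L$ independent uniform patterns $\xi^\mu\in\{\pm1\}^L$, and a masked token is represented by $0$. Row $i$ of the learned matrix $\hat W$, with $\hat W_{ii}=0$, minimizes
\begin{equation}
-\sum_{\mu}\EE_{t}\,\EE_{x}\log\sigma\Big(\frac{\xi_i^\mu}{\sqrt L}\sum_{j\ne i}w_jx_j\Big)+\frac\lambda2\|w\|^2 ,\qquad\lambda\ge0 .
\end{equation}
Here $\sigma$ is the logistic function, $t$ is uniform on $[0,1]$, and $x$ is $\xi^\mu$ with each token masked with probability $t$.

We use the following results of \citet{EL}. At large $L$, the loss of a pattern depends only on its stability $\Delta=\xi_i^\mu\, w\cdot\xi^\mu/\sqrt L$ and on $q=\|w\|^2/L$:
\begin{equation}
\ell(\Delta,q)=-\EE_t\,\EE_{n\sim\mathcal N(0,1)}\log\sigma\big((1-t)\Delta+\sqrt{t(1-t)q}\;n\big).
\end{equation}
The stabilities are distributed as $z+a(z)$, where $z\sim\mathcal N(0,q)$ and
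\begin{equation}
a(z)=\argmin_{a}\Big[\frac{a^2}{2\,\delta q}+\ell(z+a,q)\Big].
\end{equation}
The order parameters $q$ and $\delta q$ solve
\begin{equation}
q=\alpha\,\EE a^2,\qquad \delta q\,\leff=1+\alpha\,\EE a',\qquad \leff=\lambda+2\alpha\,\EE\,\partial_q\ell(z+a,q).
\label{eq:sp}
\end{equation}

Three moments of $a$ will play a central role:
\begin{equation}
b=\EE a,\qquad c=-\EE a',\qquad \gamma^2=\EE\,(a-b+cz)^2 .
\label{eq:bcg}
\end{equation}
Convexity of $\ell$ gives $-1<a'<0$, so $0<c<1$. Since $\partial_q\ell>0$, Eq.~\eqref{eq:sp} gives $\alpha c<1$. The function $a$ is positive, bounded and not constant, so $b,\gamma>0$. Gaussian integration by parts turns the first of Eqs.~\eqref{eq:sp} into $q(1-\alpha c^2)=\alpha(b^2+\gamma^2)$.

\subsection{Decoding}

We fix a target pattern $\xi^\nu$ and choose the gauge $\xi^\nu=\one=(1,\dots,1)$. We write $J=\hat W/\sqrt L$ and use the unmasked fraction $s=1-t$ as time. A schedule is a sequence $0<s_0<\dots<s_T=1$, with increments $\delta_k=s_{k+1}-s_k$.

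The cue $x^0$ reveals a random fraction $s_0=\minit$ of the target. At step $k$, a random set of $\delta_kL$ masked sites is filled independently, with probabilities $\sigma(\pm h_i/\tau)$ and fields $h=Jx^k$. The mean of a new token is
\begin{equation}
f(h)=\tanh(h/2\tau),
\end{equation}
which becomes the sign of $h$ for greedy decoding, $\tau=0$. We want the magnetization $m_k=\one\cdot x^k/L$, and in particular $\mout=m_T$. One-step retrieval has $T=1$, and step-by-step retrieval has $\delta_k=1/L$.

\section{Gaussian Equivalent of the Learned Weights}\label{sec:equiv}

Let $X$ be the matrix of the non-target patterns, $X_{\mu j}=\xi_j^\mu/\sqrt L$, and define
\begin{equation}
P=\Big[(1-\alpha c)I+\frac{c}{1-c}X^\top X\Big]^{-1},\qquad K=\frac{I-P}{c}.
\label{eq:P}
\end{equation}
Let $Z$ be an independent matrix of the same size as $X$, with iid $\mathcal N(0,1/L)$ entries. Our first result is that the large-$L$ retrieval dynamics is unchanged when $J$ is replaced by the \textbf{Gaussian equivalent}
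\begin{equation}
J^0+\frac1L\,a(J^0\one)\,(P\one)^\top,\qquad J^0=bK+\frac{\gamma}{1-c}\,Z^\top XP ,
\label{eq:GE}
\end{equation}
where $a$ acts entrywise. The matrix $J^0$ is a ridge regression of each site on the others, with labels scaled by $b$ and corrupted by noise of variance $\gamma^2$. The rank-one term stores the target.

The derivation is in \ref{ap:equiv}, and its outline is the following. The force exerted by a pattern on a row is split into a part linear in the label and the cavity field, and a residual. The linear part can be resummed and produces $P$. The residual is a deterministic function of the data, but all its leading diagrams are 2-connected graphs. A counting argument shows that such graphs contribute only in identical pairs, which is Wick's rule for the matrix $Z$.

Equation~\eqref{eq:GE} also gives the symmetry of the learned matrix:
\begin{equation}
\frac{\sum_{ij}\hat W_{ij}\hat W_{ji}}{\sum_{ij}\hat W_{ij}^2}\to\frac{b^2}{b^2+\gamma^2}.
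\end{equation}

\section{Retrieval Dynamics}\label{sec:dyn}

\subsection{The Local Field}

Let $B(\theta)$ be the power series with $B(0)=0$ that solves
\begin{equation}
B=\big[c^2B+\theta(1-cB)^2\big]\big[\alpha+(1-\alpha c)B\big],
\label{eq:cubic}
\end{equation}
and define
\begin{equation}
D(\theta)=1-cB(\theta),\qquad
\Lambda(\theta,\bth)=\Big[b^2+\frac{\gamma^2}{D(\theta)D(\bth)}\Big]\frac{B(\theta)-B(\bth)}{\theta-\bth}.
\label{eq:Lambda}
\end{equation}
Subscripts on these functions denote Taylor coefficients. The first ones are
\begin{equation}
\begin{aligned}
B_1&=\frac{\alpha}{1-\alpha c^2},& B_2&=\frac{\alpha(1-3\alpha c+2\alpha^2c^3)}{(1-\alpha c^2)^3},\\
\Lambda_{00}&=q,& \Lambda_{10}&=q\,\frac{B_2}{B_1}+c\gamma^2B_1^2 .
\end{aligned}
\label{eq:coeff}
\end{equation}

We show in \ref{ap:cavity} that the field on a masked site is distributed as
\begin{equation}
h=\beta+\tm\,a(z)+g .
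\label{eq:field}
\end{equation}
The pair $(z,g)$ is centered Gaussian, with $\Var z=q$, $\Cov(z,g)=\Sigma_*$ and $\Var g=\Sigma$. The four parameters $\beta,\tm,\Sigma_*,\Sigma$ depend on time. They determine the mean $\EE f(h)$ of a new token and two susceptibilities,
\begin{equation}
\chi=b\,\EE f'(h),\qquad \psi=b\,\tm\,\EE\big[f'(h)\,a'(z)\big].
\label{eq:rates}
\end{equation}
Given $z$, the field is Gaussian with mean $H=\beta+\tm a(z)+\Sigma_*z/q$ and variance $\Sigma_\perp=\Sigma-\Sigma_*^2/q$. For greedy decoding all averages are therefore one-dimensional:
\begin{equation}
\EE[f(h)|z]=2\Phi\Big(\frac{H}{\sqrt{\Sigma_\perp}}\Big)-1,\qquad
\EE[f'(h)|z]=\frac{2}{\sqrt{\Sigma_\perp}}\,\varphi\Big(\frac{H}{\sqrt{\Sigma_\perp}}\Big),
\end{equation}
with $\Phi$ and $\varphi$ the standard normal distribution function and density.

\subsection{Any Number of Steps}

We label the steps by $k=0,\dots,T-1$ and add an index $*$ for the target, $x^*=\one$. The correlation matrix $C$ is symmetric, with
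\begin{equation}
C_{**}=1,\qquad C_{k*}=m_k,\qquad C_{kl}=s_{\min(k,l)} .
\label{eq:C}
\end{equation}
The nonzero entries of the response matrix $\Theta$ are
\begin{equation}
\Theta_{kl}=\delta_l\chi_l\quad(l<k),\qquad \Theta_{k*}=\sum_{l<k}\delta_l\psi_l .
\label{eq:Theta}
\end{equation}
The parameters of the field $h_k$ at step $k$ are
\begin{equation}
\beta=b\,[B(\Theta)]_{k*},\qquad \tm=[D(\Theta)C]_{k*},\qquad \Sigma_*=\Omega_{k*},\qquad \Sigma=\Omega_{kk},
\label{eq:par}
\end{equation}
where $\Omega=\sum_{n,n'}\Lambda_{nn'}\,\Theta^nC\,(\Theta^\top)^{n'}$. The magnetization evolves as
\begin{equation}
m_{k+1}=m_k+\delta_k\,\EE f(h_k),\qquad m_0=s_0 .
\label{eq:rec}
\end{equation}
Since $\Theta$ is nilpotent, all the series terminate. Step $k$ involves only $m_0,\dots,m_k$ and the earlier susceptibilities, so Eqs.~\eqref{eq:field}--\eqref{eq:rec} form an explicit recursion for parallel decoding with any schedule.

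\subsection{Step-by-Step Decoding}

As the steps become small, the two-time structure can be absorbed into three power series with time-dependent coefficients:
\begin{equation}
r(\theta)=\sum_n r_n\theta^n,\qquad u(\theta)=\sum_nu_n\theta^n,\qquad v(\theta,\bth)=\sum_{n,n'}v_{nn'}\theta^n\bth^{n'} .
\end{equation}
Our main result is the \textbf{exact Markovian closure}
\begin{equation}
\begin{aligned}
\partial_s m&=\EE f(h),\\
\partial_s r(\theta)&=\partial_sm+\theta\,[\chi\, r(\theta)+\psi],\\
\partial_s u(\theta)&=\theta\,[\chi\, u(\theta)+\psi],\\
\partial_s v(\theta,\bth)&=1+\chi(\theta+\bth)\,v(\theta,\bth)+\psi\,[\theta\, r(\bth)+\bth\, r(\theta)]\\
&\quad+[u(\theta)+u(\bth)]\,\partial_sm .
\end{aligned}
\label{eq:closure}
\end{equation}
The field is that of Eq.~\eqref{eq:field}, with
\begin{equation}
\begin{aligned}
\beta&=b\sum_nB_nu_n,& \tm&=\sum_nD_nr_n,\\
\Sigma_*&=\sum_n\Lambda_{n0}\,r_n,& \Sigma&=\sum_{n,n'}\Lambda_{nn'}v_{nn'} .
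\end{aligned}
\label{eq:out}
\end{equation}
The system is integrated from $s=s_0$, where $m=r=v=s_0$ and $u=0$, up to $s=1$.

Matching powers of $\theta$ and $\bth$ gives a hierarchy of ODEs. In \ref{ap:conv} we prove that it has a unique solution for every $\tau\ge0$, and that this solution is the limit of the finite-step recursion. We also prove that, on any interval ending before $s=1$, keeping the coefficients of degree at most $n$ gives an error $O(A^n/n!)$ for some constant $A$.

\subsection{Comparison with the Surrogate Closure}

The surrogate closure of \citet{EL} follows from Eqs.~\eqref{eq:closure} and \eqref{eq:out} by the three replacements
\begin{equation}
u\to0,\qquad D\to1,\qquad \Lambda_{nn'}\to q .
\label{eq:surr}
\end{equation}
The equations then close on $m$, $r(1)$ and $v(1,1)$, which are their three variables.

Each replacement removes a distinct effect. The series $u$ is the reaction term: it shifts the field by $\beta$ and feeds the variance. The factor $D$ appears because the target is read through $P\one$ rather than $\one$, so that the signal is proportional to $\tm$ rather than $m$. Finally, $\Lambda$ encodes the spectrum of the learned matrix, which differs from the Hebbian one.

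These effects are present from the first steps. At $s=s_0$,
\begin{equation}
\partial_s\beta=bB_1\psi<0,\qquad \partial_s(\tm-m)=-cB_1\,b\,s_0\,\EE\big[f'(h)(1+a'(z))\big]<0 .
\end{equation}
Both quantities vanish in the surrogate closure. It therefore overestimates the initial growth of the mean field $\EE h=\beta+b\tm$ at every load, regularization and temperature.

\subsection{Greedy Retrieval at Large Load}

For $\alpha\to\infty$ at fixed $\lambda$ and $\minit$, one has $\alpha c\to2/3$, and the closure can be solved in powers of $\alpha^{-1/2}$ (\ref{ap:explicit}). At $\tau=0$ the mean field is
\begin{equation}
\EE h=b\,\minit\Big[1-\frac23\sqrt{\frac{2}{\pi\alpha}}\,\big(\sqrt s-\sqrt{\minit}\big)+O(\alpha^{-1})\Big].
\label{eq:mean}
\end{equation}
The surrogate closure gives $+2$ in place of $-2/3$. Thus the generated tokens weaken the mean retrieval field, although most of them are correct. The final magnetization is
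\begin{equation}
\begin{aligned}
\mout=\minit&+2\sqrt{\frac2{\pi\alpha}}\,\minit\big(1-\sqrt{\minit}\big)\\
&+\frac{8}{3\pi\alpha}\,\minit^{3/2}\big(1-\sqrt{\minit}\big)^2+O(\alpha^{-3/2}).
\end{aligned}
\label{eq:large}
\end{equation}
In the surrogate closure the third term is $\frac{8}{3\pi\alpha}\minit(1-\sqrt{\minit})^3$. At this order it overestimates retrieval for $\minit<1/4$ and underestimates it for $\minit>1/4$. Its errors on the mean and on the variance of the field act in opposite directions, which helps to explain its accuracy.

\subsection{Consistency Checks}

For $T=1$ we have $\Theta=0$, so $\beta=0$, $\tm=s_0$ and $\Sigma_*=\Sigma=qs_0$. The field is $s_0(z+a(z))$ plus independent noise of variance $qs_0(1-s_0)$. This is the one-step result of \citet{EL}.

Hebbian weights correspond to $a\equiv1$, that is $b=1$ and $c=\gamma=0$. Then $B=\alpha\theta/(1-\theta)$ and $\psi=0$, and the replacements \eqref{eq:surr} are exact. We recover their Hebbian closure, $\partial_sv=1+2\chi v$ with $\Sigma=\alpha v$.

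A more demanding test uses the exchangeability of the patterns. The target is statistically identical to any other pattern, so at large $L$
\begin{equation}
\frac1L\,\one^\top G\,\one=\frac{1}{\alpha L}\,\mathrm{tr}\,(GX^\top X)\qquad\text{for } G=J,\ J^2,\ J^\top J .
\label{eq:sum}
\end{equation}
The left side depends on the rank-one term of Eq.~\eqref{eq:GE}, and the right side only on $J^0$. These identities are not used in the derivation. In \ref{ap:explicit} we verify that all three hold for arbitrary $\alpha,b,c,\gamma$.

\section{Conclusions}

We derived the retrieval dynamics of the trained linear score model for every unmasking schedule. The correlations between rows are controlled by three moments of the single-row solution, so the replica equations of \citet{EL} already contain all the input that the dynamics needs. Step-by-step decoding is described by an exact Markovian hierarchy, from which their surrogate closure follows by three explicit approximations.

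The loss enters only through the function $a$. The same Gaussian equivalent should therefore describe other memories trained row by row with a smooth convex loss, such as the pseudo-likelihood. A mathematical proof would have to control the remainder of the diagrammatic expansion, which is most delicate for greedy decoding of one token at a time. Equations~\eqref{eq:mean} and \eqref{eq:large} offer a direct numerical test. The extension to structured data, where memorization competes with generalization, remains open.

\appendix

\section{Derivation of the Gaussian Equivalent}\label{ap:equiv}

\subsection{Linear Part and Residual}

Fix a row $i$, with weights $w$ and labels $y_\mu=\xi_i^\mu$. Let $X^{(i)}$ and $P^{(i)}$ denote $X$ and $P$ with site $i$ removed from the data. Define the forces $\eta_\mu=-\delta q\,y_\mu\,\partial_\Delta\ell(\Delta^\mu,q)$ and the cavity fields $z_\mu=y_\mu\Delta^\mu-\eta_\mu$. By Eq.~\eqref{eq:sp}, stationarity of the loss reads
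\begin{equation}
(1-\alpha c)\,w=X^{(i)\top}\eta+\eta_\nu\frac{\one}{\sqrt L},\qquad z=X^{(i)}w-\eta,\qquad \eta_\mu=y_\mu a(y_\mu z_\mu),
\label{eq:tap}
\end{equation}
where the vectors $\eta$ and $z$ run over $\mu\neq\nu$. We define the residual $\zeta$ by
\begin{equation}
\eta=by-cz+\zeta .
\end{equation}
Then $(1-c)\eta=by+\zeta-cX^{(i)}w$. Substituting in Eq.~\eqref{eq:tap} gives
\begin{equation}
w=P^{(i)}\Big[\frac{X^{(i)\top}(by+\zeta)}{1-c}+\eta_\nu\frac{\one}{\sqrt L}\Big].
\label{eq:w}
\end{equation}

The label vector is $\sqrt L$ times column $i$ of $X$. Block inversion gives, for $j,k\ne i$,
\begin{equation}
P_{ji}=-\frac{c\,P_{ii}}{1-c}\,\frac{(P^{(i)}X^{(i)\top}y)_j}{\sqrt L},\qquad P^{(i)}_{jk}=P_{jk}-\frac{P_{ji}P_{ik}}{P_{ii}} .
\label{eq:block}
\end{equation}
The diagonal entries of $P$ concentrate on the positive root of the Marchenko--Pastur equation $1/p=1-\alpha c+\alpha c/(1-c+cp)$, which is $p=1$.

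Let $R$ be the matrix whose column $i$ is the vector $\zeta/\sqrt L$ of row $i$. Let $\eta^\nu$ collect the target forces of all the rows. Equations~\eqref{eq:w} and \eqref{eq:block} give
\begin{equation}
J=bK+\frac{R^\top XP}{1-c}+\frac1L\,\eta^\nu(P\one)^\top ,
\label{eq:Jexact}
\end{equation}
up to corrections treated in \ref{ap:disc}. For each row, $\eta_\nu=a(z_\nu)$ with $z_\nu=(J\one)_i-\eta_\nu$. Since $\one^\top P\one/L\to1$, the rank-one term cancels from $z_\nu$, which is the field produced by the first two terms on the input $\one$. To obtain Eq.~\eqref{eq:GE}, it remains to show that $R$ can be replaced by $\gamma Z$.

\subsection{Diagrams of the Residual}

We first set the target aside. The cavity form of Eq.~\eqref{eq:tap} is \citep{mezard}
\begin{equation}
z_{\mu\to j}=\sum_{k\ne i,j}X_{\mu k}w_{k\to\mu},\qquad
w_{k\to\mu}=\sum_{\mu'\ne\mu}X_{\mu'k}\,y_{\mu'}a(y_{\mu'}z_{\mu'\to k}).
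\label{eq:bp}
\end{equation}
This recursion is stable, since $\alpha\EE a'^2<\alpha c<1$. We expand the force in monic Hermite polynomials $H_n$ of variance $q$:
\begin{equation}
y\,a(yz)=\sum_{n\ge0}a_n\,y^{n+1}H_n(z),\qquad a_0=b,\quad a_1=-c .
\end{equation}
The residual $\zeta$ is the part with $n\ge2$, and its variance is $\gamma^2$.

Iterating Eq.~\eqref{eq:bp} generates trees. Up to corrections of relative order $L^{-1/2}$, $H_n(z)$ is the sum over $n$-tuples of branches with all indices distinct \citep{bayati,jones}. Hence $\zeta_\mu$ is a sum over trees rooted at $\mu$, in which pattern and site vertices alternate. Each site vertex has one child. A pattern vertex with $n$ children carries its label when $n$ is even. The root has at least two children.

A label $y_{\mu'}=\xi_i^{\mu'}$ is itself an entry of the data, so we draw it as an edge from $\mu'$ to a new vertex $i$. The resulting graph $\Gamma$, rooted at $\mu$ and $i$, has two properties.
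\begin{enumerate}
\item \emph{The roots are its only vertices of odd degree.} The other sites have degree two. A non-root pattern has degree $n+2$ for even $n$ and $n+1$ for odd $n$. The root $\mu$ lacks the edge to a parent, so it is odd, and then $i$ is odd as well.
\item \emph{It is 2-connected.} Deleting $i$ leaves the tree. Every leaf is joined to $i$, and after deleting any other vertex each remaining piece of the tree contains a leaf. For the piece containing $\mu$, this uses the fact that $\mu$ has at least two children.
\end{enumerate}

We call a \emph{shape} any simple bipartite graph $\Gamma$ with two roots and no isolated non-root vertex. If it has $|\Gamma|$ vertices, its graph matrix is
\begin{equation}
Z^\Gamma=L^{-(|\Gamma|-1)/2}\sum_{\text{labelings}}\ \prod_{(\mu',k)\in\Gamma}\xi_k^{\mu'} .
\end{equation}
The sum runs over injective labelings, with the roots set to the row and column indices. The entries have variance of order $1/L$, and non-isomorphic shapes are orthogonal.

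We call $\Gamma$ \emph{irreducible} if it is a single edge, or if it has properties 1 and 2 with one root of each type. The single edge gives $X$. We have shown that, to leading order, $R$ is a linear combination of the other irreducible graph matrices.

\subsection{Counting Lemma}

Consider a connected graph $\mathcal G$ with a graph matrix on each edge $e$, and the sum
\begin{equation}
\mathcal S=\frac1L\sum_{\text{indices of }\mathcal G}\varpi\,\prod_eZ^{\Gamma_e}.
\end{equation}
The weight $\varpi$ is any bounded function of the indices that is independent of the data.

Expand $P$, $a$ and the decoding rule in polynomials. Every term of $m_k$ is then a product of such sums. The weights encode the cue, the sampling noise and the order of unmasking, including the case of one token per step.

\begin{lemma}
(a) If the two roots of each $\Gamma_e$ lie in the same connected component, then $\EE\mathcal S^2=O(1)$.

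(b) If each $\Gamma_e$ is irreducible, then $\Var\mathcal S\to0$. Moreover, $\EE\mathcal S$ changes by $o(1)$ when the matrices of non-isomorphic shapes are replaced by independent matrices with iid centered Gaussian entries of the same variances.
\end{lemma}

\begin{proof}
Expand $\EE\mathcal S$ and group the terms according to which indices coincide. Each group defines a simple graph $Q$, the union of the labeled copies of the $\Gamma_e$. It contributes only if every edge of $Q$ is covered at least twice. If $Q$ has $V$ vertices, the contribution is $O(L^\epsilon)$ with
\begin{equation}
\epsilon=V-1-\frac12\sum_e(|\Gamma_e|-1).
\end{equation}
Let $n_Q$ and $n_e$ count the components of $Q$ and $\Gamma_e$, and let $\mathcal F$ be a spanning forest of $Q$. Each edge of $\mathcal F$ is covered at least twice, and $\mathcal F\cap\Gamma_e$ has no cycles. Therefore
\begin{equation}
2(V-n_Q)\le\sum_e\#\{\text{edges of }\mathcal F\cap\Gamma_e\}\le\sum_e(|\Gamma_e|-n_e).
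\label{eq:count}
\end{equation}
All the roots lie in one component of $Q$. Any other component contains at least two root-free components of the shapes, so $2(n_Q-1)\le\sum_e(n_e-1)$. Adding the two inequalities gives $\epsilon\le0$.

The same count applies to $\EE\mathcal S^2$, with two copies of $\mathcal G$. The terms in which the two copies fall in the same component are $O(1/L)$. This proves (a), and also $\Var\mathcal S\to0$ when the shapes are connected.

For irreducible shapes $Q$ is connected, and $\epsilon=0$ requires equality in Eq.~\eqref{eq:count} for every spanning tree $\mathcal F$. Every edge is then covered exactly twice, and every $\mathcal F$ restricts to a spanning tree of each $\Gamma_e$.

It follows that no path avoiding the edges of $\Gamma_e$ can join two vertices of $\Gamma_e$. Such a path would extend to a spanning tree $\mathcal F$, and would form a cycle with $\mathcal F\cap\Gamma_e$. Thus each $\Gamma_e$ is a maximal 2-connected subgraph of $Q$, or a bridge. Two copies that share an edge must then coincide. They also have the same roots, because the roots are the odd vertices.

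The copies are therefore matched in identical pairs. A non-root vertex of one pair cannot belong to another pair, since the image of $\mathcal G$ would then supply a forbidden path. For the same reason, the pairs form a tree on their roots.

In the surviving terms, $\mathcal G$ is thus folded onto a tree, with each edge covered by two matrices of the same shape. Summing over the non-root vertices gives the product of the variances of the entries. For independent Gaussian matrices, the same argument with single edges selects the same terms with the same weights.
\end{proof}

By part (b), the leading part of $R$ acts as a Gaussian matrix independent of $X$. The variance of its entries is $\EE\zeta^2/L=\gamma^2/L$, as required.

\subsection{Discarded Terms}\label{ap:disc}

In the absence of the target, we have discarded:
\begin{itemize}
\item the non-tree terms of $\zeta$;
\item the finite-size corrections to $\ell$, $q$ and $\leff$ in each row;
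\item the fluctuations of $P_{ii}$;
\item the term $P_{ji}(R^\top XP)_{ii}/P_{ii}$ produced by Eq.~\eqref{eq:block}, whose diagonal factor vanishes in mean square by part (b).
\end{itemize}
Each changes the entries of $J$ or $R$ by $o(L^{-1/2})$ in mean square. At any polynomial order, permutation symmetry and orthogonality make it a combination of graph matrices with vanishing coefficients. Covariance under sign flips of sites and patterns forces the roots to be the only odd vertices, so they lie in the same component. By part (a), these corrections do not contribute.

The target changes each $z_\mu$ by $\delta z_\mu=O(L^{-1/2})$. To first order it changes $\zeta_\mu$ by
\begin{equation}
\delta\zeta_\mu=\big[a'(y_\mu z_\mu)+c\big]\,\delta z_\mu .
\end{equation}
By the definition of $c$, the bracket has no constant Hermite component. Each of its diagrams therefore contains a branch that connects $\mu$ to $i$. The change of $R$ is $L^{-1/2}$ times graph matrices with connected roots, and part (a) applies again.

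The remaining effects of the target are second-order terms, overlaps between that branch and $\delta z_\mu$, and finite-size corrections to its own contribution. They change the entries by $o(1/L)$, so their Frobenius norm vanishes. Only the rank-one term of Eq.~\eqref{eq:Jexact} survives, which completes the derivation of Eq.~\eqref{eq:GE}.

\section{Cavity Solution of the Dynamics}\label{ap:cavity}

\subsection{Single-Site Process}

For each input $x\in\{x^*,x^0,\dots,x^{T-1}\}$, set $p=Px$ and $\phi=Xp$. Then
\begin{equation}
(1-\alpha c)\,p+c\,\frac{X^\top\phi}{1-c}=x,\qquad J^0x=\frac bc(x-p)+\gamma\,\frac{Z^\top\phi}{1-c}.
\label{eq:lin}
\end{equation}
Only matrices with independent entries appear, so the standard cavity argument applies \citep{mpv}. We collect the values for the different inputs into a column vector at each site or pattern, and write $\langle\cdot\rangle$ for empirical averages.

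Adding a site gives
\begin{equation}
\frac{X^\top\phi}{1-c}=\omega+\alpha Yp,\qquad \frac{Z^\top\phi}{1-c}=\omega' .
\end{equation}
The vectors $\omega$ and $\omega'$ are independent centered Gaussians, both with covariance $S=\alpha\langle\phi\phi^\top\rangle/(1-c)^2$. The matrix $(1-c)Y$ is the response of $\phi$ to its own cavity field. The second equation has no reaction term, because $Z$ never acts in the opposite direction.

Adding a pattern gives $\phi=\tilde\phi+\langle\partial p/\partial\omega\rangle\phi/(1-c)$, where $\tilde\phi$ is centered Gaussian with covariance $\langle pp^\top\rangle$. Hence
\begin{equation}
Y^{-1}=1-c-\langle\partial p/\partial\omega\rangle,\qquad S=\alpha Y\langle pp^\top\rangle Y^\top .
\label{eq:YS}
\end{equation}
Define the matrices $D=(1-\alpha c+\alpha cY)^{-1}$ and $B=(1-D)/c$. Equation~\eqref{eq:lin} becomes
\begin{equation}
p=D(x-c\,\omega),\qquad J^0x=bBx+g,\qquad g=bD\omega+\gamma\omega' .
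\label{eq:site}
\end{equation}

\subsection{Response}

Let $\Theta=b\langle\partial x/\partial g\rangle$. It is strictly lower triangular when $*$ is ordered first. Since $\langle\partial x/\partial\omega\rangle=\Theta D$, Eqs.~\eqref{eq:YS} and \eqref{eq:site} give
\begin{equation}
Y^{-1}=1-c^2B-D\Theta D,\qquad B=\alpha D(Y-1).
\label{eq:BY}
\end{equation}
On the diagonal, the only solution with $D>0$ is $B=0$, $D=Y=1$. Because $\alpha c^2\ne1$, the subdiagonals are then determined one after another. The unique causal solution is therefore obtained by substituting $\Theta$ into the scalar power series that solve Eq.~\eqref{eq:BY}. Eliminating $Y$ gives the cubic \eqref{eq:cubic}.

\subsection{Covariance}

Let $C=\langle xx^\top\rangle$. Gaussian integration by parts gives $\langle x\omega^\top\rangle=\Theta DS$. We denote left multiplication by $\Theta$ as $\theta$, and right multiplication by $\Theta^\top$ as $\bth$. A bar on a function means that it is evaluated at $\bth$. The second of Eqs.~\eqref{eq:YS} becomes
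\begin{equation}
S=\alpha Y\bar YD\bar D\,\big[C+(c^2-c\theta D-c\bth\bar D)\,S\big].
\label{eq:S}
\end{equation}
This linear equation has a unique solution, again because $\alpha c^2\neq1$.

To find it, subtract the identities $B/D=\alpha(Y-1)$ at $\theta$ and at $\bth$:
\begin{equation}
\frac{B-\bar B}{D\bar D}=\alpha Y\bar Y\big[c^2(B-\bar B)+\theta D^2-\bth\bar D^2\big].
\end{equation}
We also have
\begin{equation}
\theta D^2-\bth\bar D^2=(\theta-\bth)D\bar D-c(B-\bar B)(\theta D+\bth\bar D).
\end{equation}
Dividing by $\theta-\bth$ and comparing with Eq.~\eqref{eq:S} shows that
\begin{equation}
S=\frac{B-\bar B}{(\theta-\bth)\,D\bar D}\;C,\qquad \Cov(g)=(b^2D\bar D+\gamma^2)\,S=\Lambda(\theta,\bth)\,C=\Omega .
\end{equation}
For $\gamma=0$ these are the equations of \citet{opper} and \citet{fan}, with $B$ the R-transform of $K$.

\subsection{Field on a Masked Site}

Row $*$ of $B$ vanishes, so $z=J^0\one=g^*$. A site that is still masked at step $k$ has $x^*=1$ and $x^l=0$ for $l\le k$. Its reaction term is thus $b(Bx)^k=bB_{k*}$.

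The rank-one term of Eq.~\eqref{eq:GE} adds $a(z)$ times
\begin{equation}
\frac1L\one^\top Px^k=\langle p^kx^*\rangle=(DC)_{k*} .
\end{equation}
This gives Eqs.~\eqref{eq:field} and \eqref{eq:par}.

A fraction $\delta_l$ of the sites is decoded at step $l$. Their tokens respond to $g^l$ directly, and to $g^*$ through $a(z)$. This gives Eq.~\eqref{eq:Theta}. Tokens are never modified after they are unmasked, which gives Eq.~\eqref{eq:C}.

\subsection{Continuum Limit}\label{ap:cont}

At step $k$, define
\begin{equation}
r_n=(\Theta^nC)_{k*},\qquad u_n=(\Theta^n)_{k*},\qquad v_{nn'}=(\Theta^nC\,\Theta^{\top n'})_{kk} .
\end{equation}
With these definitions Eq.~\eqref{eq:par} is Eq.~\eqref{eq:out}.

Let $e_k$ and $e_*$ be the coordinate row vectors. By Eq.~\eqref{eq:Theta}, for $n\ge1$,
\begin{equation}
(e_{k+1}-e_k)\,\Theta^n=\delta_k\big[\chi_k\,e_k\Theta^{n-1}+\psi_k\,\delta_{n1}\,e_*\big].
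\end{equation}
This produces all the terms proportional to $\chi$ and $\psi$ in Eq.~\eqref{eq:closure}.

For $n=0$, set $d=e_{k+1}-e_k$. Equation~\eqref{eq:C} gives
\begin{equation}
dCe_l^\top=0\quad(l\le k),\qquad dCe_*^\top=m_{k+1}-m_k,\qquad dCd^\top=\delta_k .
\end{equation}
This produces the terms $\partial_sm$, $u\,\partial_sm$ and $1$. The other products of two increments are $O(\delta_k^2)$. The recursion is therefore the Euler scheme of Eq.~\eqref{eq:closure}, up to $O(\delta_k^2)$ per step.

\section{Convergence of the Closure}\label{ap:conv}

Since $\alpha c^2<1$, the implicit function theorem shows that $B$, $D$, $Y$ and $\Lambda$ are analytic at the origin. Their coefficients of total degree $n$ are thus $O(\rho^n)$ for some $\rho$. We use the norm
\begin{equation}
\sum_n\rho^n\big(|r_n|+|u_n|\big)+\sum_{n,n'}\rho^{n+n'}|v_{nn'}| ,
\end{equation}
and note that $m=r_0$.

\begin{proposition}
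Let $\tau\ge0$ and $0<s_0<1$. Equations~\eqref{eq:closure} and \eqref{eq:out} have a unique solution of finite norm with $\Sigma_\perp>0$ on $[s_0,1)$, and $m$ extends continuously to $s=1$.

On each interval $[s_0,1-\varepsilon]$, the finite-step recursion approximates $m$ with error $O(\max_k\delta_k)$. For large $n$, truncation at total degree $n$ approximates it with error $O(A^n/n!)$, for some constant $A$.
\end{proposition}

\begin{proof}
\emph{Existence of the process.} Suppose that the process of Eq.~\eqref{eq:site} has been built up to step $k-1$, which determines $x^k$. The right side of the equation for $S$ in \eqref{eq:YS} maps positive semidefinite extensions of $S$ to the index $k$ continuously into themselves. It sends $\sqrt{S_{kk}}$ to at most a constant plus $c\sqrt{\alpha S_{kk}}$. Since $\alpha c^2<1$, Brouwer's theorem gives a fixed point, which must be the solution of Eq.~\eqref{eq:S}.

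\emph{Lower bound on the variance.} Keeping only the contribution of $\omega'$,
\begin{equation}
\Sigma_{\perp,k}\ge\alpha\gamma^2\min_{\vartheta\in\mathbb R}\big\langle[(Yp)^k-\vartheta\,p^*]^2\big\rangle .
\end{equation}
The expression in square brackets has the form $U+w_l\,x_i$. The law of $U$ does not depend on when the site is unmasked, and $x_i=0$ for a masked site. For a site decoded at step $l<k$,
\begin{equation}
|w_l-1|\le\sum_{n\ge1}\frac{|(YD)_n|}{n!}\Big(\sum_{l<l'<k}\delta_{l'}\chi_{l'}\Big)^n ,
\end{equation}
and the same holds for the cue with $l=-1$. Thus $w_l\ge1/2$ whenever the inner sum is below a fixed constant.

Let $\varepsilon_k$ be the fraction of sites that satisfy this condition. For such a site $U^2+(U+w_lx_i)^2\ge1/8$. Comparing these sites with the masked ones gives
\begin{equation}
\Sigma_{\perp,k}\ge\frac{\alpha\gamma^2}{8}\min(1-s_k,\varepsilon_k).
\end{equation}
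The last block of sites always qualifies, so $\Sigma_{\perp,k}>0$ by induction.

Since $f'\ge0$ has integral $2$, we have $0\le\chi\le b\sqrt{2/(\pi\Sigma_\perp)}$. Let $\Sigma_{\min}$ be the smallest value of $\Sigma_\perp$ up to step $k$. At the step where it is attained, the qualifying fraction is at least $\min(s_0,c_1\sqrt{\Sigma_{\min}})$ for a constant $c_1>0$. Inserting this in the last display gives
\begin{equation}
\Sigma_{\perp,k}\ge c_2(1-s_k),
\end{equation}
with $c_2>0$ independent of the schedule.

\emph{Solution and discretization.} On $[s_0,1-\varepsilon]$, replace $\Sigma_\perp$ by $\max(\Sigma_\perp,c_2\varepsilon/2)$. This does not affect the recursion. Multiplication by $\theta$ or $\bth$ is a bounded operator, and Eq.~\eqref{eq:out} defines bounded functionals. The rates are Gaussian averages that depend smoothly on these functionals. The vector field is therefore Lipschitz on bounded sets.

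We have $|\partial_sm|\le1$, $\chi$ bounded, and $|\psi|\le\chi|\tm|$. Hence the norm of $r$ grows at most exponentially, and then so do the norms of $u$ and $v$. The Picard--Lindel\"of theorem gives a unique solution on the whole interval. By \ref{ap:cont} and Gr\"onwall's inequality, the recursion converges to it with error $O(\max_k\delta_k)$. In particular, the cutoff is inactive along the solution. Since $|\partial_sm|\le1$, $m$ extends to $s=1$.

\emph{Truncation.} The coefficients of degree $n\ge1$ start from zero. Those of $r$ and $u$ are driven by degree $n-1$, and those of $v$ by degree $n-1$ and by $u_n$. By induction they are bounded by $A_0^{n+1}(s-s_0)^n/n!$ for a constant $A_0$. The tails of the sums in Eq.~\eqref{eq:out} are therefore $O(A^n/n!)$. High degrees affect low degrees only through these tails, so Gr\"onwall's inequality gives the last claim.
\end{proof}

\section{Explicit Computations}\label{ap:explicit}

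\subsection{Large Load}

For small $\Delta$ and $q$,
\begin{equation}
\ell=\log2-\frac\Delta4+\frac{\Delta^2}{24}+\frac{q}{48}+O\big((\Delta^2+q)^2\big).
\end{equation}
Equation~\eqref{eq:sp} then gives, with relative errors $O(1/\alpha)$,
\begin{equation}
\leff=\frac{\alpha}{24},\qquad \delta q=\frac8\alpha,\qquad b=\frac2\alpha,\qquad c=\frac{2}{3\alpha},\qquad q=\frac4\alpha ,
\end{equation}
while $\gamma/b=O(1/\alpha)$. We keep $\kappa=\alpha c$ as a parameter. By Eq.~\eqref{eq:coeff}, $B_1\simeq\alpha$, $D_1\simeq-\kappa$ and $\Lambda_{10}\simeq q(1-3\kappa)$.

Set $\epsilon=\sqrt{2/(\pi\alpha)}$. For greedy decoding, to leading order, $\chi=\epsilon/\sqrt s$, $\psi=-cs_0\chi$ and $\partial_sm=s_0\chi$. Define
\begin{equation}
I_1=\int_{s_0}^s\chi=2\epsilon\big(\sqrt s-\sqrt{s_0}\big),\qquad I_2=\int_{s_0}^ss'\chi(s')\,\mathrm ds'=\frac{2\epsilon}3\big(s^{3/2}-s_0^{3/2}\big).
\end{equation}
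Equation~\eqref{eq:closure} gives $m-s_0\simeq r_1\simeq s_0I_1$, $u_1\simeq-cs_0I_1$ and $v_{10}\simeq I_2$. Higher degrees contribute at relative order $1/\alpha$. To this accuracy the field is Gaussian, with
\begin{equation}
\EE h=bs_0\big[1+(1-2\kappa)I_1\big],\qquad \Var h=q\big[s+2(1-3\kappa)I_2\big].
\end{equation}
It follows that
\begin{equation}
\partial_sm=\frac{\epsilon s_0}{\sqrt s}\Big[1+(1-2\kappa)I_1-(1-3\kappa)\frac{I_2}{s}\Big]+O(\epsilon^3).
\end{equation}
Integrating up to $s=1$,
\begin{equation}
\begin{aligned}
\mout={}&s_0+2\epsilon s_0(1-\sqrt{s_0})\\
&+\epsilon^2s_0(1-\sqrt{s_0})^2\Big[\frac43(1-\sqrt{s_0})-2\kappa(1-2\sqrt{s_0})\Big]+O(\epsilon^3).
\end{aligned}
\end{equation}
Setting $\kappa=2/3$ gives Eqs.~\eqref{eq:mean} and \eqref{eq:large}. The replacements \eqref{eq:surr} amount to setting $\kappa=0$.

\subsection{Sum Rules}

We start with the left side of Eq.~\eqref{eq:sum}. Since $J\one=z+a(z)$, the cases $G=J$ and $G=J^\top J$ give $b$ and
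\begin{equation}
\EE(z+a)^2=\frac q\alpha\,(1+\alpha-2\alpha c).
\end{equation}
For $G=J^2$, apply \ref{ap:cavity} to the input $x=z+a(z)$. Its overlap with the target is $b$, and its response is $\Theta=b(1-c)$. Therefore
\begin{equation}
\frac1L\one^\top J^2\one=bB_1\Theta+b\,(b-cB_1\Theta)=b^2\big[1+(1-c)^2B_1\big].
\end{equation}

For the right side, let $\ntr$ be the limit of the trace divided by $L$. The Marchenko--Pastur law gives $\ntr P=1$ and $\ntr P^2=1/(1-\alpha c^2)$. Writing $X^\top X=(1-c)[P^{-1}-(1-\alpha c)]/c$, we find
\begin{equation}
\begin{aligned}
\ntr KX^\top X&=\alpha,\\
\ntr K^2X^\top X&=\alpha\big[1+(1-c)^2B_1\big]=B_1(1+\alpha-2\alpha c),\\
\ntr (PX^\top X)^2&=(1-c)^2B_1(1+\alpha-2\alpha c).
\end{aligned}
\end{equation}
The matrix $Z$ contributes only to $G=J^\top J$, through the last trace. The three right sides are thus
\begin{equation}
b,\qquad b^2\big[1+(1-c)^2B_1\big],\qquad \frac{(b^2+\gamma^2)B_1}{\alpha}\,(1+\alpha-2\alpha c).
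\end{equation}
Since $(b^2+\gamma^2)B_1=q$, all three identities hold.

\end{document}
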